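\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Support functions and foliations for $C^2$ maximal psh functions]
{Support Functions and Foliations for
$C^2$ Maximal Plurisubharmonic Functions}
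\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a $C^2$ plurisubharmonic solution of $(\ddc u)^2=0$ in two
complex variables. We give a short proof of the theorem of Yang and You
that, where $\ddc u\ne0$, the kernel of $\ddc u$ integrates to a locally
bi-Lipschitz foliation and $\ddc u$ is uniformly laminar. Each leaf is
obtained as the set where a pluriharmonic function touches $u$ from
below. Uniqueness and Lipschitz dependence then follow from Harnack's
inequality, and the transverse measure from the constancy of a
Wronskian. The argument also shows that the foliation and its tangent
field are of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Solutions of the homogeneous complex Monge--Amp\`ere equation are often
studied through the holomorphic curves on which they are harmonic.
Consider a domain $\Omega\subset\C^2$ and a function
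$u\in C^2(\Omega)\cap\PSH(\Omega)$ with
\begin{equation}\label{eq:hcma}
 (\ddc u)^2=0,\qquad \ddc=i\partial\bar\partial.
\end{equation}
Away from its zeros, the form $T=\ddc u$ has exactly one complex null
direction. One would like to integrate these directions to holomorphic
curves and to recover $T$ as an average of the curves.

For $u\in C^3$ the curves are given by the Frobenius theorem, as shown by
Bedford and Kalka \cite{BK}. Kruzhilin \cite{Kru} treated $C^2$
solutions with a rotational symmetry, and Dujardin and Guedj
\cite[Question~3.17]{DG} raised the problem for general $C^2$ solutions.
The obstacle is that the null direction is then a priori just
continuous. Some regularity is needed: for each $\alpha<1$, Dujardin
\cite{Dujardin} found $C^{1,\alpha}$ solutions for which the support of
$T$ contains no holomorphic disk.

Yang and You \cite[Theorem~1.1]{YY} recently settled the $C^2$ case. Our
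purpose is to give a simpler proof of their theorem. The statement below
is theirs, except for the $C^1$ assertions in (ii), which our proof
yields along the way. We write $\Delta_r=\{\zeta\in\C:|\zeta|<r\}$ and
$dA$ for area measure.

\begin{theorem}\label{thm:main}
Suppose that $u\in C^2(\Omega)\cap\PSH(\Omega)$ solves \eqref{eq:hcma}.
Put $T=\ddc u$ and $\mathcal R=\{x\in\Omega:T(x)\ne0\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item \emph{Flow boxes and uniqueness.}
Each $p\in\mathcal R$ has an open neighborhood $W\Subset\mathcal R$
which, in suitable holomorphic coordinates $(z,w)$ centered at $p$, is
the image of a locally bi-Lipschitz homeomorphism
\[
 \Phi:\Delta_s\times\Delta_{\rho/2}\longrightarrow W,
 \qquad\Phi(\xi,w)=(h_\xi(w),w).
\]
Here $h_\xi$ is holomorphic on $\Delta_\rho$ and $h_\xi(0)=\xi$. The
plaques $\Gamma_\xi=\Phi(\{\xi\}\times\Delta_{\rho/2})$ are pairwise
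disjoint and tangent to $\ker T$, and $u$ is harmonic on them. Moreover,
$u$ is harmonic on exactly one germ of nondegenerate holomorphic curve
through $p$.
\item \emph{Transverse regularity.}
Every flow box as in \textup{(i)} is a $C^1$ diffeomorphism. On $W$ one
has $a=u_{z\bar z}>0$, and $q=u_{z\bar w}/u_{z\bar z}$ is of class
$C^1$. In particular, on each smaller box $W'\Subset W$ there is a
constant $C$ with
\[
 |q(z,w)-q(z',w)|\le C|z-z'|.
\]
\item \emph{Laminar representation.}
Every flow box as in \textup{(i)} satisfies
\begin{equation}\label{eq:current}
 T|_W=\int_{\Delta_s}[\Gamma_\xi]\,2a(\xi,0)\,dA(\xi).
\end{equation}
The boxes define a foliation of $\mathcal R$ whose holonomy preserves the
measures $2a(\xi,0)\,dA(\xi)$, and $T|_{\mathcal R}$ is uniformly laminar
and subordinate to this foliation.
\end{enumerate}
\end{theorem}

As noted in \cite[Corollary~1.2 and Proposition~1.3]{YY}, it follows that
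$T$ is laminar on $\Omega$, while $u=|zw|^2$ shows that uniform
laminarity can fail at a zero of $T$.

Our proof starts as that of \cite{YY} does. We make $u$ close to $|z|^2$
and find holomorphic functions $h,k$ with $k=u_z(h,w)$ on the unit
circle. This is an equation of Bishop's type \cite{Bishop} for the disks
of Semmes \cite{Semmes} and Donaldson \cite{Donaldson}. Iterating inside
a small Sobolev ball solves it in one step, without the cutoff, the
boundary regularity argument and the localization of \cite{YY}.

From there the proofs diverge. The pair $(h,k)$ determines a
pluriharmonic function $\ell$, and the comparison principle gives
\[
 \tfrac12|z-h(w)|^2\le u-\ell\le2|z-h(w)|^2.
\]
Thus $u$ is harmonic on the graph of $h$. On any other curve where $u$
is harmonic, $u-\ell$ is a nonnegative harmonic function, so the same
inequality gives uniqueness, disjointness and Lipschitz dependence. No
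Legendre transform and no uniqueness theorem for differential equations
is needed. Finally, the Wronskian of two infinitesimal variations of a
leaf is holomorphic and purely imaginary, hence constant. This shows that
$\Phi$ is $C^1$ and computes its Jacobian, which replaces both the
covering argument of \cite[Section~6]{YY} and the analysis of Lipschitz
pullbacks in \cite[Section~7]{YY}.

These tools have precedents. Pluriharmonic minorants that are affine in
$z$ are central to the work of Berndtsson, Cordero-Erausquin, Klartag and
Rubinstein \cite{BCKR}. For smooth boundary data, Yao \cite{Yao} uses the
same function $\ell$, with a barrier on the lateral boundary, to identify
a solution built from disks with a Perron envelope. Harnack's inequality
is used for transverse Lipschitz regularity of real foliations in
\cite[Section~8]{FFP}. The Wronskian is the holomorphic symplectic form
of \cite{Semmes,Donaldson}, evaluated on two variations. We use no result
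of these papers or of \cite{YY}; the proof relies only on calculus, the
contraction principle and function theory in one variable.

\section{Preliminaries}\label{sec:preliminaries}

Let $\D=\Delta_1$ and $\T=\partial\D$, and let $\norm{\cdot}_2$ be the
norm of $L^2(\T,dt/2\pi)$. Following \cite{DG}, a positive closed current
is \emph{uniformly laminar} if, near each point of its support, it is the
restriction of an integral of disjoint holomorphic graphs over a common
disk against a positive measure, the graphs forming a lamination whose
holonomy preserves these measures.

\subsection{Harmonic graphs}

In any holomorphic coordinates, wherever $a=u_{z\bar z}>0$, equation
\eqref{eq:hcma} reads $u_{w\bar w}=a|q|^2$ with $q=u_{z\bar w}/a$. Hence
\begin{equation}\label{eq:theta}
 T=ia\,\theta\wedge\bar\theta,\qquad\theta=dz+\bar q\,dw.
\end{equation}

\begin{definition}
A \emph{harmonic graph} is a holomorphic graph $z=h(w)$ contained in
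$\mathcal R$ such that $u(h(w),w)$ is harmonic.
\end{definition}

Since $T\ge0$, a holomorphic graph in $\mathcal R$ is harmonic exactly
when it is tangent to $\ker T$. Along such a graph $a>0$, for otherwise
$\partial_z$ would be a second null direction and $T$ would vanish. By
\eqref{eq:theta} and the chain rule, a harmonic graph therefore satisfies
\begin{equation}\label{eq:leaf}
 h'=-\bar q,\qquad
 \partial_{\bar w}\bigl[u_z(h(w),w)\bigr]=a\,\overline{h'}+aq=0.
\end{equation}
So $u_z$ is holomorphic along it, as in the smooth theory \cite{BK}.

\subsection{A normal form on the unit bidisk}\label{sec:normal}

Fix $p\in\mathcal R$ and put $\lambda=1/20$. Take affine coordinates
centered at $p$ in which the Levi matrix at $p$ is
$\operatorname{diag}(1,0)$, and subtract from $u$ the pluriharmonic part
of its second-order Taylor polynomial. Then $u-|z|^2$ vanishes at $0$
together with its first and second derivatives, so
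$r^{-2}u(rz,rw)\to|z|^2$ in $C^2(\overline\D{}^2)$ as $r\to0$. After this
rescaling, with $r$ small, we have $\overline\D{}^2\subset\mathcal R$ and
\begin{equation}\label{eq:normal}
 u=|z|^2+E,\qquad |E|\le\lambda,\quad |E_z|\le\lambda,\quad
 \Lip(E_z)\le\lambda\quad\text{on }\overline\D{}^2.
\end{equation}
Subtracting a pluriharmonic function and multiplying by a positive
constant change neither $\mathcal R$ nor the curves on which $u$ is
harmonic.

For $z,z_0,w\in\overline\D$ we now have
\begin{equation}\label{eq:convex}
 \tfrac12|z-z_0|^2
 \le u(z,w)-u(z_0,w)-2\re\bigl(u_z(z_0,w)(z-z_0)\bigr)
 \le2|z-z_0|^2.
\end{equation}
Indeed, $|z|^2$ contributes exactly $|z-z_0|^2$ to the middle expression,
and by Taylor's formula $E$ contributes at most $\lambda|z-z_0|^2$ in
absolute value.

\section{Holomorphic disks: boundary data and support functions}
\label{sec:disks}

Throughout this section $u$ is normalized as in \eqref{eq:normal}.

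\subsection{The boundary equation}

\begin{lemma}\label{lem:boundary}
For each $\xi\in\Delta_\lambda$ there are functions $h,k$, holomorphic on
$\D$ and continuous on $\overline\D$, such that $h(0)=\xi$,
$|h|\le4\lambda$, and
\begin{equation}\label{eq:boundary}
 k(w)=u_z(h(w),w)\qquad(w\in\T).
\end{equation}
\end{lemma}

\begin{proof}
The set
\[
 \mathcal K=\Bigl\{g=\sum_{n\ge1}c_nw^n:
             \ \sum_{n\ge1}n^2|c_n|^2\le(2\lambda)^2\Bigr\}
\]
is closed in $L^2(\T)$ by Fatou's lemma. For $g\in\mathcal K$, the
Cauchy--Schwarz inequality gives
$\sum|c_n|\le2\lambda\pi/\sqrt6<3\lambda$, so $g$ is continuous on
$\overline\D$ and $|\xi+g|\le4\lambda$. We may thus define
\[
 G_g(w)=E_{\bar z}(\xi+g(w),w),\qquad w=e^{it}\in\T.
\]
As a function of $t$, $g$ is absolutely continuous with
$\norm{\partial_tg}_2\le2\lambda$. Since $E_{\bar z}=\overline{E_z}$ is
$\lambda$-Lipschitz, $G_g$ is absolutely continuous too, and for
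$g,\tilde g\in\mathcal K$,
\[
 \norm{\partial_tG_g}_2\le\lambda(2\lambda+1)\le2\lambda,
 \qquad
 \norm{G_g-G_{\tilde g}}_2\le\lambda\norm{g-\tilde g}_2.
\]
Let $\Pi$ be the orthogonal projection onto the frequencies $n\ge1$. By
Parseval's identity, these inequalities show that $g\mapsto-\Pi G_g$ maps
$\mathcal K$ into itself and contracts the $L^2$ distance. Let $g$ be its
fixed point and $h=\xi+g$. Then
\[
 \Pi\bigl[u_{\bar z}(h,w)\bigr]=g+\Pi G_g=0.
\]
The conjugate function $u_z(h,w)$ is therefore a continuous function on
$\T$ without negative frequencies. Take $k$ to be its Poisson integral.
\end{proof}

For each $\xi\in\Delta_\lambda$, denote the function $h$ just constructed
by $h_\xi$.

\subsection{A pluriharmonic support function}

\begin{proposition}\label{prop:support}
For each $\xi\in\Delta_\lambda$ there is a pluriharmonic function
$\ell_\xi$ on $\D^2$ with
\begin{equation}\label{eq:support}
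 \tfrac12|z-h_\xi(w)|^2\le u(z,w)-\ell_\xi(z,w)\le2|z-h_\xi(w)|^2.
\end{equation}
In particular, $z=h_\xi(w)$ is a harmonic graph.
\end{proposition}

\begin{proof}
Let $h=h_\xi$ and $k$ be as in Lemma~\ref{lem:boundary}, let $\varphi$ be
the Poisson integral of $u(h(w),w)|_{\T}$, and set
\[
 \ell(z,w)=\varphi(w)+2\re\bigl(k(w)(z-h(w))\bigr).
\]
This function is pluriharmonic on $\D^2$ and continuous on
$\overline\D{}^2$.

\smallskip
\noindent\emph{Comparison on the boundary.}
Where $|w|=1$, we have $\ell\le u$ by \eqref{eq:boundary} and
\eqref{eq:convex}. Next, \eqref{eq:normal} and the maximum principle give
$|k|\le5\lambda$ and $\varphi\le16\lambda^2+\lambda$ on $\overline\D$.
Hence, where $|z|=1$,
\[
 \ell\le16\lambda^2+\lambda+10\lambda(1+4\lambda)
 =0.69<1-\lambda\le u.
\]

\smallskip
\noindent\emph{Comparison in the interior.}
It follows that $\ell\le u$ on $\D^2$, by the elementary $C^2$ case of
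the comparison principle. Indeed, otherwise
$u-\ell+\delta(2-|z|^2-|w|^2)$ would have a negative minimum for some
small $\delta>0$, necessarily at an interior point. The Levi matrix of
$u$ at that point would be at least $\delta I$, contrary to
\eqref{eq:hcma}.

\smallskip
\noindent\emph{Contact along the graph.}
The function $(u-\ell)(h(w),w)$ is nonnegative, subharmonic, and zero on
$\T$, so it vanishes identically. Thus, for each $w\in\D$, the affine
function $\ell(\cdot,w)$ touches $u(\cdot,w)$ from below at the interior
point $h(w)$. It is therefore the first-order Taylor polynomial of
$u(\cdot,w)$ at that point, and \eqref{eq:support} is \eqref{eq:convex}
with $z_0=h(w)$.
\end{proof}

\subsection{Uniqueness and Lipschitz dependence}

\begin{corollary}\label{cor:harnack}
Let $\gamma:\D\to\D^2$ be holomorphic, with $u\circ\gamma$ harmonic. If
$\gamma(\D)$ meets the graph of $h_\xi$, then it lies in that graph. The
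graphs of the $h_\xi$ are pairwise disjoint, and
$(\xi,w)\mapsto h_\xi(w)$ is Lipschitz on
$\Delta_\lambda\times\Delta_{1/2}$.
\end{corollary}

\begin{proof}
The function $F=(u-\ell_\xi)\circ\gamma$ is harmonic and nonnegative. If
it has a zero, it vanishes identically; by \eqref{eq:support} this is the
first assertion. Now take $\gamma(w)=(h_\eta(w),w)$. If the two graphs
meet, then $h_\eta=h_\xi$, so $\eta=\xi$. For $|w|\le1/2$, Harnack's
inequality and \eqref{eq:support} give
\[
 \tfrac12|h_\eta(w)-h_\xi(w)|^2\le F(w)\le3F(0)\le6|\eta-\xi|^2,
\]
while $|h_\xi'(w)|\le8\lambda$ by Cauchy's estimate.
\end{proof}

\section{Flow boxes and transverse measures}\label{sec:flow}

We return to the original potential $u$. The normalization
\eqref{eq:normal} is no longer assumed.

\subsection{The Wronskian along a leaf}

\begin{lemma}\label{lem:wronskian}
In any holomorphic coordinates, let $z=h_\xi(w)$, $\xi\in\Delta_s$, be
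harmonic graphs over $\Delta_r$ with $h_\xi(0)=\xi$. Suppose that
$h_\xi(w)$ is locally Lipschitz in $(\xi,w)$. Then $h_\xi(w)$ and
$h_\xi'(w)$ are of class $C^1$ in $(\xi,w)$, and
\begin{equation}\label{eq:jacobian}
 a(h_\xi(w),w)\,{\det}_{\R}D_\xi h_\xi(w)=a(\xi,0)>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi$, and evaluate $a$ and $u_{zz}$ at $(h_\xi(w),w)$. Call a
holomorphic function $X$ on $\Delta_r$ a \emph{variation} if
$X^\sharp=u_{zz}X+a\overline X$ is also holomorphic. For two variations
$X,Y$, the Wronskian
\[
 X^\sharp Y-XY^\sharp=2i\,a\im(\overline XY)
\]
is holomorphic and purely imaginary. Hence
\begin{equation}\label{eq:constant}
 a\im(\overline XY)\quad\text{is constant on }\Delta_r.
\end{equation}

\smallskip
\noindent\emph{Limits of difference quotients are variations.}
Fix $v\in\C$. For $\eta$ near $\xi$ and small real $t\ne0$, put
$Q_{\eta,t}=(h_{\eta+tv}-h_\eta)/t$. These holomorphic functions are
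uniformly bounded on compact subsets of $\Delta_r$ and equal $v$ at $0$.
By Montel's theorem, every sequence $(\eta,t)\to(\xi,0)$ has a
subsequence along which $Q_{\eta,t}$ converges locally uniformly to some
$X$. Since $u_z$ is $C^1$, the corresponding difference quotients of the
functions $u_z(h_\eta(w),w)$ converge locally uniformly to $X^\sharp$.
They are holomorphic by \eqref{eq:leaf}. So $X$ is a variation with
$X(0)=v$.

\smallskip
\noindent\emph{The limits are unique.}
Taking $v=1$ and $v=i$, we obtain variations $X_1,X_2$ which by
\eqref{eq:constant} satisfy
\begin{equation}\label{eq:basis}
 a\im(\overline{X_1}X_2)=a(\xi,0)>0.
\end{equation}
Thus $X_1(w),X_2(w)$ form a real basis of $\C$ for every $w$. A variation
$X$ is then determined by the two constants $a\im(\overline XX_1)$ and
$a\im(\overline XX_2)$, hence by $X(0)$. Consequently $Q_{\eta,t}$ has a
locally uniform limit as $(\eta,t)\to(\xi,0)$, without passing to
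subsequences.

Setting $\eta=\xi$ shows that the derivative $D_\xi h_\xi(w)v$ in the
direction $v$ exists at every $\xi$ and equals this limit. Letting first
$t\to0$ and then $\eta\to\xi$ shows that it is continuous in $\xi$,
locally uniformly in $w$. By Cauchy's integral formula in $w$, both
$h_\xi(w)$ and $h_\xi'(w)$ are therefore $C^1$. Finally, $X_1$ and $X_2$
are the columns of $D_\xi h_\xi$, so \eqref{eq:basis} is
\eqref{eq:jacobian}.
\end{proof}

\subsection{The foliation and its transverse measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part \textup{(i)}.}
Use the coordinates of Section~\ref{sec:normal} and the harmonic graphs
of Section~\ref{sec:disks}, with $s=\lambda$ and $\rho=1$. By
Corollary~\ref{cor:harnack}, the map $\Phi(\xi,w)=(h_\xi(w),w)$ is
injective and Lipschitz on $\Delta_s\times\Delta_{1/2}$. By
Lemma~\ref{lem:wronskian}, it is $C^1$ with positive Jacobian. It is thus
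a $C^1$ diffeomorphism, in particular locally bi-Lipschitz, onto an open
set $W$ with $p\in W\subset\D^2\Subset\mathcal R$. The plaques are
harmonic graphs, hence tangent to $\ker T$. By
Corollary~\ref{cor:harnack}, a nondegenerate curve germ through $p$ on
which $u$ is harmonic lies in $\Gamma_0$, and so it is the germ of
$\Gamma_0$.

\smallskip
\noindent\emph{Part \textup{(ii)}.}
Let $\Phi$ be any flow box as in (i). Its plaques are harmonic graphs, so
$a>0$ on $W$, and Lemma~\ref{lem:wronskian} shows that $\Phi$ is an
orientation-preserving $C^1$ diffeomorphism. By \eqref{eq:leaf},
$q\circ\Phi=-\overline{h_\xi'(w)}$, which is $C^1$. Hence $q$ is $C^1$ on
$W$, and Lipschitz on compact subsets.

\smallskip
\noindent\emph{Part \textup{(iii)}.}
Write $\xi=x+iy$. By \eqref{eq:leaf},
$\Phi^*\theta=\partial_xh_\xi\,dx+\partial_yh_\xi\,dy$. So
\eqref{eq:theta} and \eqref{eq:jacobian} give the pointwise identity
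\begin{equation}\label{eq:pullback}
 \Phi^*T=2(a\circ\Phi)\,({\det}_{\R}D_\xi h_\xi)\,dx\wedge dy
 =2a(\xi,0)\,dx\wedge dy=:\nu.
\end{equation}
For a test two-form $\psi$ on $W$, a change of variables and Fubini's
theorem yield
\[
 \int_WT\wedge\psi
 =\int_{\Delta_s\times\Delta_{\rho/2}}\nu\wedge\Phi^*\psi
 =\int_{\Delta_s}\Bigl(\int_{\Gamma_\xi}\psi\Bigr)\,2a(\xi,0)\,dA(\xi),
\]
which is \eqref{eq:current}.

Let $\Phi_1,\Phi_2$ be overlapping flow boxes, with transverse area forms
$\nu_1,\nu_2$. By the uniqueness in (i), the $C^1$ diffeomorphism
$\Phi_2^{-1}\circ\Phi_1$ sends germs of plaques to germs of plaques. So
the boxes form a foliation atlas, and the first component of the
transition map is locally a $C^1$ diffeomorphism $H(\xi)$ independent of
$w$. Since $\Phi_1^*T=(\Phi_2^{-1}\circ\Phi_1)^*\Phi_2^*T$, identity
\eqref{eq:pullback} gives $H^*\nu_2=\nu_1$. Every holonomy map is a
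composition of such maps $H$, so it preserves the transverse measures.
Together with \eqref{eq:current}, this shows that $T|_{\mathcal R}$ is
uniformly laminar and subordinate to the foliation.
\end{proof}

\end{document}
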